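# Encoding non-Abelian 1D topological gauge theories in an optically dressed spinor BEC

Claude

*Autonomous unpublished manuscript*

**In a topological gauge theory the gauge field carries no waves of its own and is fixed by the matter coupled to it. A one-dimensional example, the chiral BF theory [1–3], has been realized in a Raman-dressed Bose-Einstein condensate [4, 5], and schemes now exist for rings and lattices [6, 7]. All of them have gauge group U(1), and their mapping to atoms rests on truncated expansions tested numerically. Here we extend the theory and its implementation to non-Abelian groups. We construct a chiral BF theory for every compact group and encode it exactly in a local Hamiltonian. We prove that the mean-field dynamics of a dressed multicomponent condensate follows this Hamiltonian with an error quadratic in the momentum spread, even when the gauge potential is as large as the atomic momenta. Spin-1 atoms in two laser-coupled waveguides give the group U(1)×SU(2) at weak coupling without fine tuning. Fast spin pulses give, in principle, finite coupling and other groups. We predict that a cloud accelerates itself as it magnetizes, and that solitons can be polar in one direction of motion and ferromagnetic in the other. These solitons are stable for all times in the underlying Gross-Pitaevskii equations.**

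The chiral BF theory arose as a reduction of Chern-Simons theory to a line [1–3]. Edmonds *et al.* showed how to obtain it from an optically coupled gas with unequal interactions [8]. Frölian *et al.* observed its solitons and its electric field [4], using a momentum-space mapping developed with Chisholm *et al.* [5]. The mapping has since been carried to a ring [6] and to a lattice [7], where it connects with experiments on the anyon-Hubbard model [9]. Related work covers several matter components coupled to a U(1) field [10], multicomponent lattice anyons [11] and density-dependent spin-orbit coupling [12]. Non-commuting density-dependent gauge fields are raised as a future direction in ref. [6]. To our knowledge, no non-Abelian chiral BF theory has been encoded in a quantum gas.

We supply such a theory, together with a proof that dressed atoms obey it. The work is analytical and concerns weakly interacting condensates in the Gross-Pitaevskii (GP) description. We state the results first and prove them in the Methods. We set $\hbar=1$ and write a prime for $\partial_x$.

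Let a compact group $G$ act on a matter field $\Psi\in\mathbb C^d$ through Hermitian generators $T^a$. The gauge potentials $A^0,A$, the electric field $E$ and a scalar field $\mathcal B$ take values in the Lie algebra, whose inner product and bracket we write as $X\cdot Y$ and $X\times Y$. The chiral coupling $\lambda$ is one constant for each factor of $G$. We define

$$
\begin{aligned}
\mathcal L={}&\frac1\kappa\,\mathcal B\cdot E+\frac1{2\kappa^2}\,D_t\mathcal B\cdot\lambda\Big[1+\frac{\lambda\mathcal B}{2\kappa}\times\Big]^{-1}D_x\mathcal B\\
&+i\Psi^\dagger D_t\Psi-\frac{|D_x\Psi|^2}{2m}-V(\Psi),
\end{aligned}\tag{1}
$$

where $D_t,D_x$ are covariant derivatives and $V$ is invariant under $G$ and under a global phase. For $G=\mathrm U(1)$ the bracket vanishes and this is the Lagrangian of refs. [2, 4]. The second term has the form of the non-Abelian dual of the principal chiral model [13]. It is not the only possible extension of the Abelian chiral term. We choose it because it can be encoded locally.

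The colour density is $\rho^a=\Psi^\dagger T^a\Psi$ and the colour current is $J^a=\mathrm{Re}\langle T^a\Psi,-iD_x\Psi\rangle/m$.

**Theorem 1 (exact encoding).** *On the line, every solution of the field equations of (1) is gauge equivalent to one with $A=-\lambda\rho/2$, $A^0=\lambda J/2$ and $\Psi=\phi$, where $i\partial_t\phi=\delta H/\delta\phi^\dagger$ and*

$$
H=\int dx\,\Big\{\frac1{2m}\Big|\Big(\partial_x+\frac i2\,\lambda\rho\cdot T\Big)\phi\Big|^2+V(\phi)\Big\}.\tag{2}
$$

*Conversely, each solution $\phi$ gives a solution of the gauge theory, unique up to a constant in $\mathcal B$. In every gauge, the Gauss law and the electric field are*

$$
D_x\mathcal B=\kappa\rho+\tfrac12(\lambda\mathcal B)\times\rho,\qquad E=\lambda D_t\rho+\tfrac14(\lambda J)\times(\lambda\rho).\tag{3}
$$

The encoded matter thus moves in a matrix-valued vector potential set by its own colour density. To express this in terms of collisions, let $M$ be a Hermitian operator on the symmetric two-particle space $\mathrm{Sym}^2\mathbb C^d$. We write $M[\phi]=\langle\phi\otimes\phi,M\,\phi\otimes\phi\rangle$, and define a cubic map $K_M$ by $\langle w,K_M(\phi)\rangle=\langle w\otimes\phi,M\,\phi\otimes\phi\rangle$. Then

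$$
(\lambda\rho\cdot T)\phi=K_\Lambda(\phi),\qquad \Lambda=\sum_a\lambda_a\,T^a\otimes T^a.\tag{4}
$$

Two atoms therefore collide with a coupling matrix equal to $\Lambda$ times their centre-of-mass velocity.

For a doublet of SU(2), $\Lambda$ is a multiple of the identity on $\mathrm{Sym}^2\mathbb C^2$ and nothing new results. The first new case is spin 1, with $G=\mathrm U(1)\times\mathrm{SU}(2)$ and $\Lambda=\lambda_0+\lambda_1\mathbf F_1\cdot\mathbf F_2$. For $\lambda_1\neq0$ the singlet is a nondegenerate eigenvector of $\Lambda$ with Schmidt rank three. Commuting charges always give an eigenbasis of Schmidt rank at most two. Hence no choice of spin basis makes this coupling Abelian.

To engineer it, we take two copies $u_\uparrow,u_\downarrow\in\mathbb C^d$ of the multiplet. They are coupled resonantly, independently of the spin, with Rabi frequency $\Omega$ and momentum transfer $2k_R$. The GP energy is

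$$
\begin{aligned}
\int dx\,\Big\{&\frac{|u'|^2}{2m_0}+v\,\mathrm{Re}\langle u,-i\sigma_zu'\rangle+\frac\Omega2\langle u,(1-\sigma_x)u\rangle\\
&+\tfrac12M_\uparrow[u_\uparrow]+\tfrac12M_\downarrow[u_\downarrow]+\langle u_\uparrow\otimes u_\downarrow,M_{\uparrow\downarrow}\,u_\uparrow\otimes u_\downarrow\rangle\Big\}.
\end{aligned}\tag{5}
$$

Here $m_0$ is the atomic mass, $v=k_R/m_0$, and $M_{\uparrow\downarrow}$ is Hermitian and commutes with the exchange of the two factors. We define $E_R=k_R^2/2m_0$ and $s=\Omega/4E_R$. We assume $s>1$, so that the lower band has a single minimum. The case $d=1$ is the one-dimensional model of ref. [4].

The small parameter $\varepsilon$ measures the momentum spread of the cloud. We set

$$
\frac{u_\uparrow+u_\downarrow}{\sqrt2}=\varepsilon^{1/2}\psi(\varepsilon x,\varepsilon^2t),\qquad
\frac{u_\uparrow-u_\downarrow}{\sqrt2}=\varepsilon^{3/2}\xi(\varepsilon x,\varepsilon^2t),\tag{6}
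$$

and use the rescaled coordinates from now on. We write $M_{\uparrow}=\varepsilon\bar M+\Delta$, $M_\downarrow=\varepsilon\bar M-\Delta$ and $M_{\uparrow\downarrow}=\varepsilon\bar M_{\uparrow\downarrow}$, with bounded $\Delta$, $\bar M$ and $\bar M_{\uparrow\downarrow}$. This covers two regimes.

- At *finite coupling*, $\Delta$ is of order one and the gauge potential is comparable to the atomic momenta.
- At *weak coupling*, the interactions are fixed and untuned, and the atom number is proportional to $\varepsilon$. After normalizing $u$, this is the case $\Delta=O(\varepsilon)$.

The effective theory is equation (2), with $K_\Lambda$ as in (4) and

$$
\begin{gathered}
m=\frac{s\,m_0}{s-1},\qquad \Lambda=\frac{mv}{\Omega}(M_\downarrow-M_\uparrow),\qquad \Gamma=\frac{\bar M+\bar M_{\uparrow\downarrow}}2,\\
V(\phi)=\frac12\Gamma[\phi]-\frac{s}{8m}|K_\Lambda(\phi)|^2 .
\end{gathered}\tag{7}
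$$

It is the gauge theory (1) whenever $\Lambda$ has the form (4) and $\Gamma$ is invariant under $G$. The antisymmetric component follows the field $\beta(\phi)=[iv\phi'-K_\Delta(\phi)/2]/\Omega$. We measure errors by

$$
\|(w_1,w_2)\|_\varepsilon^2=\|w_1\|^2+\|w_1'\|^2+\|w_2\|^2+\varepsilon^2\|w_2'\|^2,
$$

where $\|\cdot\|$ is the $L^2$ norm. GP solutions are taken with initial data in the Sobolev space $H^2$.

**Theorem 2 (error bound).** *Let $s>1$, and let $\phi\in C([0,T];H^5)$ solve the effective theory (2), (7). Let $(\psi,\xi)$ solve the GP equations of (5), and put $e(t)=\|(\psi-\phi,\ \xi-\beta(\phi))\|_\varepsilon$. If $\varepsilon$ and $e(0)$ are small enough, then*

$$
e(t)\le C\,[e(0)+\varepsilon^2],\qquad 0\le t\le T.\tag{8}
$$

*The constant and the smallness thresholds depend only on $T$, $m_0$, $k_R$, $\Omega$, and on bounds for $\Delta,\bar M,\bar M_{\uparrow\downarrow}$ and the $H^5$ norm of $\phi$.*

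No band is discarded in this statement, and $\Omega$ need not be large. The exponent cannot be raised, because the bare dispersion already contains a quartic term $v^4q^4/\Omega^3$. The bound is uniform in $\Delta$, so at weak coupling it resolves gauge effects of order $\varepsilon$ against an error of order $\varepsilon^2$.

The theorem also sharpens the Abelian mapping. For $d=1$, equation (7) gives the mass and the chiral coupling of ref. [4]. The Hamiltonian used there corresponds to putting $s=1$ in $V$, and so omits the energy density $-(s-1)\lambda^2n^3/8m$, where $n=|\phi|^2$. This is the three-body attraction known from driven mixtures [14], and such terms were kept on the lattice in ref. [7]. At finite coupling it is as large as the kinetic energy.

A non-Abelian realization needs two copies of a multiplet with the same symmetry but different interactions. We obtain them from the motion of the atoms. Spin-1 bosons are loaded into two parallel waveguides with different transverse confinement. The guides are coupled by laser-assisted tunnelling with spin-independent light, as demonstrated for a double well in ref. [15]. Rotational invariance then forces $M_\sigma=g_{0\sigma}+g_{1\sigma}\mathbf F_1\cdot\mathbf F_2$, and $M_{\uparrow\downarrow}=0$ for separated guides. Equation (7) gives the U(1)×SU(2) theory with

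$$
\lambda_k=\frac{mv}{\Omega}(g_{k\downarrow}-g_{k\uparrow}),\qquad k=0,1,
$$

for any values of the scattering lengths.

In this static scheme $M_\uparrow$ and $M_\downarrow$ are positive multiples of one operator, so the coupling is weak. Finite coupling requires them to have opposite signs. This can be arranged with the averaging methods developed for qudit ensembles [16].

**Theorem 3 (other groups and finite coupling).** *Let a compact group $G_0$ act irreducibly on $\mathbb C^d$. Let $\Lambda_0$ be an operator of the form (4) for $\mathrm U(1)\times G_0$, with the U(1) coupling chosen to make it traceless on $\mathrm{Sym}^2\mathbb C^d$. Suppose that two separated waveguides have the same bare interaction $M$, which is traceless and not of the form $h\otimes1+1\otimes h$. Then, for every small enough $\theta$, there is a finite periodic sequence of waveguide-selective spin rotations and switchings of the tunnelling with the following property. As its period tends to zero, the dynamics in the frame of the pulses converges in $H^1$, on any finite time interval, to that of (5) with $M_\downarrow=-M_\uparrow=\theta\Lambda_0$ and $M_{\uparrow\downarrow}=0$.*

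The bare interaction needs no symmetry. For $d$ Zeeman levels with couplings $g_{ij}$, the conditions are $\sum_{i\le j}g_{ij}=0$ and $2g_{ij}\neq g_{ii}+g_{jj}$ for some pair. The first is a single tuning condition on a Feshbach field. For $d=3$ and $G_0=\mathrm{SU}(2)$, the result is the spin-1 theory with $\Gamma=0$ and $\lambda_0=-\lambda_1/2$.

We now turn to signatures, starting with the electric field. In the U(1) theory it equals $\lambda\partial_tn$ and requires a changing density [4]. According to equation (3), the SU(2) field is generated by the spin density $\mathbf S=\phi^\dagger\mathbf F\phi$ instead. Its force can be read from the centre of mass $X$ of the $N$ atoms:

$$
mN\dot X=P+\frac12\int dx\,\big(\lambda_0n^2+\lambda_1|\mathbf S|^2\big),\qquad mN\ddot X=\int dx\,\rho\cdot E,\tag{9}
$$

where $P$ is the conserved canonical momentum. This extends the Abelian identity of refs. [3, 10].

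A polar cloud that breaks into ferromagnetic domains therefore starts to move, even if its density profile does not change. For a uniform density the velocity gained is $\lambda_1n/2m$, whatever the directions of the domains. The effect is present in the static scheme. For the strongly ferromagnetic spinor gas $^7$Li [17] we estimate it at about $0.1$ mm/s (Methods).

The second signature is a new type of chiral soliton. By a soliton of velocity $c$ we mean a nonzero $H^1$ solution $e^{-i\mu t}\phi_0(x-ct)$, where the Hermitian matrix $\mu$ generates a symmetry. For $\Lambda\ne0$ and unit spinors $\zeta$, define

$$
\gamma=\min_\zeta(\Gamma+c\Lambda)[\zeta],\qquad L=\max_\zeta|K_\Lambda(\zeta)|,\qquad N_*=\frac{\pi}{\sqrt s\,L}.
$$

Let $Z$ be the set of spinors at which the minimum is attained.

**Theorem 4 (chiral solitons).** *Fix the interactions, and let $0<N<N_*$.*

*(a) If $\gamma\ge0$, the effective theory has no soliton of velocity $c$ with $N$ atoms.*

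*(b) Suppose that $\gamma<0$, and that $K_\Lambda(\zeta)=\ell\zeta$ on $Z$ for a constant $\ell=\pm L$. Then the minimizers of $H-cP$ at fixed $N$ are exactly the translates of the solitons*

$$
\begin{gathered}
\phi_0=\zeta\sqrt{n(x)}\,\exp\Big(imcx-\frac{i\ell}2\int_0^xn\Big),\qquad \zeta\in Z,\\
n(x)=\frac{2\eta^2}{-m\gamma+\sqrt{m^2\gamma^2+sL^2\eta^2}\,\cosh2\eta x},\qquad \eta=\frac{m|\gamma|}{\sqrt s\,L}\tan\frac{\pi N}{2N_*}.
\end{gathered}\tag{10}
$$

*(c) Under the hypotheses of (b), let $\mathcal S$ be the set of pairs $(\phi_0,\beta(\phi_0))$, including all translates. For every $\nu>0$ there are $\delta,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, a GP solution starting within $\delta$ of $\mathcal S$ stays within $\nu$ of $\mathcal S$ for all times, in the norm $\|\cdot\|_\varepsilon$.*

Consider the spin-1 theory of Theorem 3, with $\lambda_1>0$. The hypotheses of (b) then hold for both signs of $c$. The minimizing solitons are polar, $\mathbf S=0$, when they move to the right. They are ferromagnetic, $|\mathbf S|=n$, when they move to the left. Both types are familiar in spinor gases [18], but here the direction of motion selects between them. For any group with a single coupling $\lambda>0$ and $\Gamma=0$, solitons below $N_*$ move only to the left, and the minimizers carry the largest possible colour density.

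For $d=1$ the profile (10) is of the known cubic-quintic type [19], and stability has been studied within the effective chiral equation [20]. Part (c) establishes it in the two-component model behind the experiment. In this case the threshold $N_*=\pi/(\sqrt s\,|\lambda|)$ is sharp: between $N_*$ and $2N_*$ there are solitons with $\gamma>0$.

In conclusion, we have extended the chiral BF theory to all compact gauge groups, shown that it encodes into contact interactions, and proved that dressed spinor condensates follow it with an error of optimal order. The static scheme offers a route to a self-generated SU(2) electric field. The solitons selected by direction need finite coupling, for which we have given a construction in principle. The quantum theory and its exchange statistics, and the Wilson loops that appear on a ring [6], remain open.

**Data availability.** No experiments or numerical simulations were performed.

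## METHODS

### Theoretical framework

#### Non-Abelian chiral BF theory

We take $[T^a,T^b]=if^{abc}T^c$ with $f^{abc}$ totally antisymmetric, and $(X\times Y)^c=f^{abc}X^aY^b$. The coupling $\lambda$ is a nonzero constant on each simple or U(1) factor, so that $\lambda(X\times Y)=(\lambda X)\times Y$. A factor with zero coupling is left out of $G$. For matter and for Lie-algebra-valued fields,

$$
\begin{gathered}
D_t\Psi=(\partial_t+iA^0\cdot T)\Psi,\qquad D_x\Psi=(\partial_x-iA\cdot T)\Psi,\\
D_tX=\partial_tX-A^0\times X,\qquad D_xX=X'+A\times X.
\end{gathered}
$$

The electric field is $E=-\partial_tA-\partial_xA^0+A^0\times A$. The inverse in equation (1) always exists, because $(\lambda\mathcal B)\times$ is a real antisymmetric operator.

**First-order form.** Introduce auxiliary fields $b^0,b$ in the adjoint representation, and a second connection $C^0=A^0-b^0$, $C=A-b$. Its electric field is

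$$
E_C=E+D_tb+D_xb^0+b^0\times b.\tag{11}
$$

Let $\mathcal L_{\rm m}$ be the second line of (1), and consider

$$
\mathcal L'=\frac1\kappa\,\mathcal B\cdot E_C-2\,b^0\cdot\lambda^{-1}b+\mathcal L_{\rm m}.
$$

Up to total derivatives, the terms that contain the auxiliary fields are

$$
-\frac1\kappa D_t\mathcal B\cdot b-b^0\cdot\Big[\frac1\kappa D_x\mathcal B+2\lambda^{-1}b+\frac1\kappa\mathcal B\times b\Big].
$$

Their equations of motion fix $b^0$ and $b$ algebraically and uniquely. In particular,

$$
b=-\frac{\lambda}{2\kappa}\Big[1+\frac{\lambda\mathcal B}{2\kappa}\times\Big]^{-1}D_x\mathcal B.
$$

Substitution returns equation (1), so $\mathcal L$ and $\mathcal L'$ have the same solutions.

**Proof of Theorem 1.** Regard $(\mathcal B,b^0,b,C^0,C,\Psi)$ as the independent fields of $\mathcal L'$. The matter term varies as $-\rho\cdot\delta A^0+J\cdot\delta A$. Varying the first five fields in turn gives

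$$
E_C=0,\quad b=-\frac{\lambda\rho}2,\quad b^0=\frac{\lambda J}2,\quad D^C_x\mathcal B=\kappa\rho,\quad D^C_t\mathcal B=-\kappa J,\tag{12}
$$

where $D^C$ is the covariant derivative of $C$. The matter equation is

$$
iD_t\Psi=-\frac{D_x^2\Psi}{2m}+\frac{\partial V}{\partial\Psi^\dagger}.
$$

Since $V$ is invariant, it implies $D_t\rho+D_xJ=0$.

The fourth equation in (12) is the Gauss law in (3). Inserting the first three into (11) gives

$$
E=\tfrac12\lambda(D_t\rho-D_xJ)+\tfrac14(\lambda J)\times(\lambda\rho),
$$

and the continuity equation turns this into the expression in (3). Without matter, $A$ is flat and $\mathcal B$ is covariantly constant, so nothing propagates.

The connection $C$ is flat and spacetime is simply connected, so we can choose the gauge $C^0=C=0$. Then $A=-\lambda\rho/2$ and $A^0=\lambda J/2$, and the matter equation becomes

$$
i\partial_t\phi=-\frac{D_x^2\phi}{2m}+\frac12(\lambda J\cdot T)\phi+\frac{\partial V}{\partial\phi^\dagger}.
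$$

The right side is $\delta H/\delta\phi^\dagger$. Its middle term comes from varying $\rho$ inside the covariant derivative in (2).

Conversely, let $\phi$ solve this equation, and define $A$ and $A^0$ as above. The two commutators in $D_t\rho+D_xJ=0$ cancel, leaving $\partial_t\rho+J'=0$. This is the integrability condition for the remaining equations, $\mathcal B'=\kappa\rho$ and $\partial_t\mathcal B=-\kappa J$. They determine $\mathcal B$ up to a constant. ∎

#### Effective Hamiltonian of a dressed spinor BEC

**Rescaled energy.** Let $U=(\psi,\xi)$. For any $a,b\in\mathbb C^d$, expanding the quartic form gives

$$
\tfrac18\big(\Delta[a+b]-\Delta[a-b]\big)=\mathrm{Re}\langle b,K_\Delta(a)\rangle+\mathrm{Re}\langle a,K_\Delta(b)\rangle .
$$

The remaining interactions are symmetric under $\uparrow\leftrightarrow\downarrow$, and hence even in $\xi$. With the scaling (6), the energy (5) therefore equals $\varepsilon^2H_\varepsilon$, where

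$$
\begin{aligned}
H_\varepsilon&=H_0+\varepsilon^2\int\Big\{\frac{|\xi'|^2}{2m_0}+Q(\psi,\xi)\Big\},\\
H_0&=\int\Big\{\frac{|\psi'|^2}{2m_0}+\Omega|\xi|^2+\mathrm{Re}\langle\xi,-2iv\psi'+K_\Delta(\psi)\rangle+\frac12\Gamma[\psi]\Big\}.
\end{aligned}\tag{13}
$$

Here $Q$ is a quartic polynomial with bounded coefficients, at least quadratic in $\xi$ and $\xi^\dagger$. The GP equations read

$$
iS\,\partial_tU=\nabla H_\varepsilon(U),\qquad S=\mathrm{diag}(1,\varepsilon^2),\qquad \nabla=\delta/\delta U^\dagger.
$$

For each $\varepsilon$ they form a one-dimensional cubic Schrödinger system, so $H^2$ solutions are global.

**Effective Hamiltonian.** Completing the square in $\xi$ leaves the energy density

$$
\Big(\frac1{2m_0}-\frac{v^2}\Omega\Big)|\psi'|^2-\frac v\Omega\mathrm{Re}\langle K_\Delta,-i\psi'\rangle-\frac{|K_\Delta|^2}{4\Omega}+\frac12\Gamma[\psi].
$$

With the parameters (7), the density in (2) expands to

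$$
\frac{|\psi'|^2}{2m}+\frac1{2m}\mathrm{Re}\langle K_\Lambda,-i\psi'\rangle+\frac{1-s}{8m}|K_\Lambda|^2+\frac12\Gamma[\psi].
$$

The two agree term by term, because $\Lambda=-2mv\Delta/\Omega$ and $m_0v^2=2E_R$. We obtain the exact identity

$$
H_0[\psi,\xi]=H[\psi]+\Omega\,\|\xi-\beta(\psi)\|^2.\tag{14}
$$

In the effective equation, the only nonlinear term with a derivative is $-(i/m)\mathsf C(\phi)\phi'$, where $\mathsf C_{ik}=\sum_{jl}\Lambda_{ij,kl}\bar\phi_j\phi_l$ is Hermitian. The standard energy method [21] thus provides the solution required in Theorem 2 for any $H^5$ data, on a time interval that depends only on their norm and on bounds for the couplings.

**Proof of Theorem 2.** We use a relative energy, in the manner of ref. [22]. Throughout, $C$ and $c_0$ denote positive constants independent of $\varepsilon$.

*Step 1: the residual.* Let $U_0=(\phi,\beta(\phi))$. By (14), $\nabla H_0(U_0)=(i\partial_t\phi,0)$. Hence $\nabla H_\varepsilon(U_0)-iS\partial_tU_0=\varepsilon^2r$, with

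$$
r=\Big(\frac{\partial Q}{\partial\psi^\dagger},\ \frac{\partial Q}{\partial\xi^\dagger}-\frac{\beta''}{2m_0}-i\partial_t\beta\Big)
$$

evaluated at $U_0$. Each time derivative of $\phi$ costs two space derivatives. As $\phi\in H^5$, both $r$ and $\partial_tr$ are bounded in $L^2$, and $U_0$ and $\partial_tU_0$ are bounded pointwise.

Split $H_\varepsilon=q+p$ into its quadratic and quartic parts. Put $w=U-U_0$, and let $p_k(w)$ be the part of $p(U_0+w)$ of degree $k$ in $w$. Then

$$
iS\partial_tw=\nabla_w\mathcal E,\qquad \mathcal E=q(w)+p_2(w)+p_3(w)+p_4(w)+2\varepsilon^2\,\mathrm{Re}\!\int\langle r,w\rangle .\tag{15}
$$

*Step 2: the nonlinear terms.* The inequality $\|f\|_\infty^2\le\|f\|\|f'\|$ gives

$$
\|w_1\|_\infty\le\|w\|_\varepsilon,\qquad \|w_2\|_\infty\le\varepsilon^{-1/2}\|w\|_\varepsilon.
$$

Take a monomial of $p$ in which $k\ge2$ factors are components of $w$ and the others are bounded functions. Estimate two of the $w$ factors in $L^2$, choosing factors $w_2$ first, and the rest in $L^\infty$. A negative power of $\varepsilon$ arises only if there are three or more factors $w_2$, and it is at worst $\varepsilon^{-1}$. By (13), any monomial with two or more factors $\xi$ carries $\varepsilon^2$. So every such integral is at most $C\|w\|_\varepsilon^k$. For the same reason,

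$$
|p_2(w)|\le C\big(\|w_1\|^2+\|w_1\|\|w_2\|+\varepsilon^2\|w_2\|^2\big).\tag{16}
$$

*Step 3: coercivity.* Since $v^2=\Omega/(2m_0s)$, the Cauchy-Schwarz inequality gives

$$
q(w)\ge(1-s^{-1/2})\Big(\frac{\|w_1'\|^2}{2m_0}+\Omega\|w_2\|^2\Big)+\frac{\varepsilon^2\|w_2'\|^2}{2m_0}.
$$

This is where $s>1$ enters. Define

$$
Y=\mathcal E+R\,\big(\|w_1\|^2+\varepsilon^2\|w_2\|^2+\varepsilon^4\big).
$$

For a large fixed $R$, Young's inequality absorbs (16) and the term containing $r$. The terms $p_3$ and $p_4$ are absorbed as long as $\|w\|_\varepsilon\le\delta_1$, for a small fixed $\delta_1$. In that range,

$$
c_0\big(\|w\|_\varepsilon^2+\varepsilon^4\big)\le Y\le C\big(\|w\|_\varepsilon^2+\varepsilon^4\big).\tag{17}
$$

*Step 4: growth.* Equation (15) is Hamiltonian, so $\mathcal E$ changes only through its explicit dependence on time. That dependence lies in the factors $U_0$ of $p_2$ and $p_3$, and in $r$. By Steps 1 and 2,

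$$
|\dot{\mathcal E}|\le C\|w\|_\varepsilon^2+C\varepsilon^2\|w\|_\varepsilon.
$$

Moreover,

$$
\frac d{dt}\big(\|w_1\|^2+\varepsilon^2\|w_2\|^2\big)=2\,\mathrm{Im}\!\int\langle w,\nabla_w\mathcal E\rangle .
$$

The Hermitian form $q$ does not contribute to the right side. The other terms obey the same bound as $\dot{\mathcal E}$, again by Step 2. Hence $\dot Y\le CY$.

Gronwall's inequality and (17) give (8) for as long as $\|w\|_\varepsilon\le\delta_1$. If $e(0)$ and $\varepsilon$ are small enough, (8) keeps $\|w\|_\varepsilon$ below $\delta_1/2$. By continuity it therefore holds on all of $[0,T]$. ∎

**Centre-of-mass motion.** Phase invariance of (2) gives $\partial_tn+j'=0$, with

$$
mj=\mathrm{Re}\langle\phi,-i\phi'\rangle+\tfrac12\,\rho\cdot\lambda\rho.
$$

Integrating yields the first relation in (9), with $P=\int\mathrm{Re}\langle\phi,-i\phi'\rangle$. Its time derivative is $\int\rho\cdot\lambda\partial_t\rho$. This equals $\int\rho\cdot E$, because the commutators in (3) are orthogonal to $\rho$.

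In the GP system the corresponding quantity is

$$
\int j=\frac{P_\varepsilon}{m_0}+2v\,\mathrm{Re}\!\int\langle\psi,\xi\rangle,\qquad P_\varepsilon=\mathrm{Re}\!\int\langle U,-iSU'\rangle.
$$

It is locally Lipschitz in $\|\cdot\|_\varepsilon$, uniformly in $\varepsilon$. At $U_0$ it equals the effective value up to $O(\varepsilon^2)$. The atomic velocity therefore obeys the first relation in (9) with the error (8).

#### Chiral solitons

Write $\phi=e^{imcx}\chi$. Expanding the covariant derivative gives

$$
\begin{aligned}
\mathcal F&\equiv H-cP+\tfrac12mc^2N\\
&=\int\Big\{\frac{|\chi'+\frac i2K_\Lambda(\chi)|^2}{2m}+\frac12(\Gamma+c\Lambda)[\chi]-\frac{s|K_\Lambda(\chi)|^2}{8m}\Big\}.
\end{aligned}
$$

Put $\chi=f\zeta$ with $f=|\chi|$. Since $\langle\zeta,K_\Lambda(\zeta)\rangle$ is real, wherever $f>0$ we have

$$
\big|\chi'+\tfrac i2K_\Lambda(\chi)\big|^2=f'^2+f^2\big|\zeta'+\tfrac i2f^2K_\Lambda(\zeta)\big|^2.\tag{18}
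$$

We also use the sharp inequality $\int f^6\le(4/\pi^2)\,\|f\|^4\|f'\|^2$ [23]. Together they bound the first and third terms of $\mathcal F$, whose sum we call $\mathcal K$:

$$
\mathcal K\ge\int\Big\{\frac{f'^2}{2m}-\frac{sL^2f^6}{8m}\Big\}\ge\Big(1-\frac{N^2}{N_*^2}\Big)\frac{\|f'\|^2}{2m}.\tag{19}
$$

**Proof of Theorem 4(a).** A soliton is a critical point of $\mathcal F+I_\mu$, where $I_\mu=\int\langle\chi,\tilde\mu\chi\rangle$ for a Hermitian matrix $\tilde\mu$. Split $\mathcal K=\mathcal K_2+\mathcal K_4+\mathcal K_6$ by degree in $\chi$, and let $W=\mathcal F-\mathcal K$. Pairing the equation with $\chi$ gives

$$
\mathcal K_2+I_\mu+2\mathcal K_4+2W+3\mathcal K_6=0.
$$

The equation is an autonomous Lagrangian system in $x$. It implies $\chi\in H^2$, so $\chi$ and $\chi'$ decay and the first integral vanishes. The term linear in $\chi'$ drops out of the first integral, and integrating what remains gives $\mathcal K_2=\mathcal K_6+W+I_\mu$.

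Eliminating $I_\mu$ yields $2\mathcal K+W=0$. This is impossible, since $\mathcal K>0$ by (19) and $W\ge0$ when $\gamma\ge0$. ∎

**Proof of Theorem 4(b).** By (18),

$$
\mathcal F[\chi]\ge\mathcal F_0[f]=\int\Big\{\frac{f'^2}{2m}+\frac\gamma2f^4-\frac{sL^2}{8m}f^6\Big\}.\tag{20}
$$

Let $I(N)$ be the infimum of $\mathcal F_0$ at $\|f\|^2=N$. By (19) and $\int f^4\le N^{3/2}\|f'\|$, it is finite and minimizing sequences are bounded in $H^1$. Spreading a trial function shows that $I(N)<0$.

For $\alpha>1$ we have $\mathcal F_0[\sqrt\alpha f]\le\alpha^2\mathcal F_0[f]$. Hence $I(N')\ge(N'/N)^2I(N)$ for $0<N'<N$, and so

$$
I(N')+I(N-N')>I(N).
$$

Negativity excludes vanishing of a minimizing sequence, and this strict inequality excludes its splitting. By concentration-compactness [24], every minimizing sequence has a subsequence that converges in $H^1$ after translations.

A nonnegative minimizer satisfies the Euler-Lagrange equation, whose first integral is

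$$
f'^2=\eta^2f^2+m\gamma f^4-\tfrac14sL^2f^6.
$$

The multiplier $\eta^2$ must be positive, since the other two terms are negative. For $y=1/f^2$ this becomes $y'^2=4\eta^2y^2+4m\gamma y-sL^2$. Up to translation, its solution gives the density in (10), with

$$
N=\frac{2N_*}\pi\arccos\frac{-m\gamma}{\sqrt{m^2\gamma^2+sL^2\eta^2}}.\tag{21}
$$

Solving for $\eta$ gives the value in (10). The scalar minimizer is therefore unique up to translation, and it is positive everywhere.

Equality in (20) then forces $\zeta(x)\in Z$ and $\zeta'=-\frac i2\ell f^2\zeta$. These conditions give the family (10), and each of its members attains equality. A constrained minimizer of $\mathcal F$ generates a travelling solution of velocity $c$. ∎

For part (c) we need compactness of the spinor problem as well. Let $\chi_j$ be bounded in $H^1$, with $\|\chi_j\|^2\to N$ and $\mathcal F[\chi_j]\to I(N)$. By (20), $|\chi_j|$ is minimizing after normalization, so a translated subsequence of it converges in $L^2$. No mass escapes to infinity. A further subsequence of $\chi_j$ then converges weakly in $H^1$ and strongly in $L^2\cap L^\infty$.

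All terms of $\mathcal F$ except $\|\chi'\|^2/2m$ pass to the limit. Lower semicontinuity shows that the limit is a minimizer and that $\|\chi_j'\|$ converges to its gradient norm. The convergence is thus strong in $H^1$.

**Proof of Theorem 4(c).** We adapt the argument of ref. [25] to the singular limit. The GP flow conserves $H_\varepsilon$, $P_\varepsilon$ and $N_\varepsilon=\|\psi\|^2+\varepsilon^2\|\xi\|^2$. On bounded sets of $\|\cdot\|_\varepsilon$, equations (13) and (14) and the bounds of Step 2 give

$$
H_\varepsilon-cP_\varepsilon+\tfrac12mc^2N_\varepsilon=\mathcal F[\psi]+\Omega\|\xi-\beta(\psi)\|^2+\frac{\varepsilon^2\|\xi'\|^2}{2m_0}+O(\varepsilon),\tag{22}
$$

where $\mathcal F$ is now regarded as a functional of $\phi=\psi$.

Suppose the claim fails. Then there are $\varepsilon_j\to0$ and solutions whose initial distance to $\mathcal S$ tends to zero, but whose distance equals $\nu$ at some time $t_j$. The initial data show that the left side of (22) tends to $I(N)$ and that $N_{\varepsilon_j}\to N$.

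At time $t_j$ the solutions are bounded in $\|\cdot\|_{\varepsilon_j}$. Hence $\|\psi_j\|^2\to N$ and $\liminf\mathcal F[\psi_j]\ge I(N)$. It follows from (22) that both nonnegative terms tend to zero and that $\psi_j$ is minimizing. By compactness, a subsequence of $\psi_j$ approaches the family (10) in $H^1$.

The map $\beta$ is locally Lipschitz from $H^1$ to $L^2$, and $\varepsilon_j\|\beta(\phi_0)'\|\to0$ uniformly on the family. The distance to $\mathcal S$ at time $t_j$ therefore tends to zero, which is a contradiction. ∎

**Examples.** For spin 1, use Cartesian components. Up to a phase, a unit spinor is $\zeta=\mathbf p+i\mathbf q$ with real orthogonal vectors $\mathbf p,\mathbf q$. Its spin $\mathbf S=2\,\mathbf p\times\mathbf q$ is orthogonal to both, so $|(\mathbf S\cdot\mathbf F)\zeta|=|\mathbf S|$. Therefore

$$
\Lambda[\zeta]=\lambda_0+\lambda_1|\mathbf S|^2,\qquad |K_\Lambda(\zeta)|^2=\lambda_0^2\,(1-|\mathbf S|^2)+(\lambda_0+\lambda_1)^2|\mathbf S|^2.
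$$

The trace of $\Lambda$ on $\mathrm{Sym}^2\mathbb C^3$ is $6\lambda_0+3\lambda_1$. If it vanishes and $\lambda_1>0$, then $|K_\Lambda|=L=\lambda_1/2$ for every $\zeta$. With $\Gamma=0$, the set $Z$ consists of the polar states for $c>0$, where $\ell=-L$. It consists of the ferromagnetic states for $c<0$, where $\ell=L$.

For a single coupling $\lambda>0$ and any group, let $\rho_{\max}$ be the maximum of $|\rho|$ over unit spinors. Then $\Lambda[\zeta]=\lambda|\rho|^2\ge0$, so part (a) applies when $\Gamma=0$ and $c\ge0$. The operator $\rho\cdot T$ has norm at most $|\rho|\rho_{\max}$, so $|K_\Lambda|\le\lambda\rho_{\max}^2$. Where $|\rho|=\rho_{\max}$, equality in the Cauchy-Schwarz inequality forces $K_\Lambda(\zeta)=\lambda\rho_{\max}^2\zeta$. Part (b) thus applies for $c<0$.

For $d=1$ the hypothesis on $K_\Lambda$ is automatic. The density in (10), with any $\eta>0$, also solves the profile equation when $\gamma>0$. Equation (21) then covers $N_*<N<2N_*$.

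### Implementation methods

#### Static scheme

The two guides must be tight enough that their transverse excitation energies are well above $\Omega$. A linear Zeeman shift is removed by a spin rotation. The quadratic shift must be negligible or compensated.

As an order-of-magnitude estimate, take $^7$Li with a momentum transfer along the guide such that $k_R=2\pi/(5\ \mu\mathrm m)$. Then $v\approx11$ mm/s and $E_R/2\pi\approx1.1$ kHz, and $s=2$ gives $\Omega/2\pi\approx9$ kHz. Let the confinement give $M_\downarrow=2M_\uparrow$.

In laboratory units, the spin-exchange coupling of the dressed gas is $g_s=(g_{1\uparrow}+g_{1\downarrow})/4$. The velocity gained on full local magnetization is

$$
\frac{\lambda_1n}{2m}=\frac23\,\frac{g_sn}{\Omega}\,v.
$$

For $|g_s|n/2\pi=100$ Hz its magnitude is about $0.08$ mm/s, or $8\ \mu$m in 100 ms.

#### Pulsed scheme

**Proof of Theorem 3.** Under conjugation by $R\otimes R$, with $R\in\mathrm U(d)$, the Hermitian operators on $\mathrm{Sym}^2\mathbb C^d$ split into three inequivalent irreducible subspaces:

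1. the multiples of the identity;
2. the operators $h\otimes1+1\otimes h$ with $\mathrm{tr}\,h=0$;
3. the space $\mathcal V$ of operators with zero partial trace.

The partial trace of $\Lambda_0$ commutes with $G_0$, so by Schur's lemma it is a multiple of the identity. It vanishes because $\Lambda_0$ is traceless. Hence $\Lambda_0\in\mathcal V$.

By hypothesis, $M$ has a nonzero component in $\mathcal V$. The span of its orbit is an invariant subspace, and so contains $\mathcal V$. The Haar average of the orbit is zero, since $M$ is traceless. A linear functional that is nonnegative on the orbit must therefore vanish on it. This places zero in the interior of the convex hull of the orbit, relative to its span.

For small $\theta$, each of the operators $0$ and $\pm2\theta\Lambda_0$ is thus a convex combination of conjugates $(R\otimes R)^\dagger M(R\otimes R)$. By Carathéodory's theorem, at most $[d(d+1)/2]^2$ conjugates are needed.

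Divide each period $\tau$ into two halves, and let the pulses move each guide between spin frames $R$. The dwell times are set by the convex weights.

- In the first half the tunnelling is off. Guide $\uparrow$ runs through the frames for $-2\theta\Lambda_0$, and guide $\downarrow$ through those for $2\theta\Lambda_0$.
- In the second half both guides run through the same frames for $0$, and the Rabi frequency is $2\Omega$.

The kinetic terms are independent of spin, and the tunnelling acts only when the two frames agree. In the frame of the pulses the GP equations are therefore

$$
\partial_tu=\mathsf Lu+\mathsf f(t/\tau,u).
$$

Here $\mathsf L$ generates a unitary group on $H^1$, and $\mathsf f$ is a polynomial in $u$ and $u^\dagger$ with bounded periodic coefficients. Its time average $\bar{\mathsf f}$ gives the required model.

Let $u_{\rm av}$ solve the averaged equation, and consider

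$$
\int_0^te^{(t-t')\mathsf L}\big[\mathsf f(t'/\tau,u_{\rm av})-\bar{\mathsf f}(u_{\rm av})\big]\,dt'.
$$

After removing the unitary factor $e^{t\mathsf L}$, the integrand is a finite sum of continuous $H^1$-valued functions multiplied by periodic coefficients of zero mean. The integral thus tends to zero with $\tau$, uniformly on bounded time intervals. Since $H^1$ is an algebra, $\mathsf f$ is Lipschitz on bounded sets. Duhamel's formula and Gronwall's inequality give $u\to u_{\rm av}$. ∎

#### Validity of the gauge theory description

The theorems concern classical fields in the one-dimensional model (5), without losses or an axial trap. They make no claim about strongly correlated states or quantum exchange statistics. We have not evaluated the constant in (8), so the $^7$Li figure is a leading-order estimate.

Theorem 3 assumes instantaneous rotations and neglects inelastic collisions between Zeeman levels. Its limit $\tau\to0$ is taken before $\varepsilon\to0$, and we have not optimized the sequence for an experiment. The stability for all times in Theorem 4(c) holds for the time-independent model (5). A pulsed system inherits it only on the finite intervals covered by Theorem 3.
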